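# On powers of polynomial recursive sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadilhac, Mazowiecki, Paperman, Pilipczuk and Sénizergues proved that $n^n$ is not polynomial recursive. We determine when $a_n^{b_n}$ is polynomial recursive, for every polynomial recursive base $a_n\ne0,\pm1$ and an arbitrary sequence of exponents $b_n\in\mathbb N$. This happens exactly when, eventually on each residue class modulo some integer, either the exponent is constant, or it is linear recursive and the base involves finitely many primes. The same criterion holds for rational recursive sequences. Our main tool, which we prove, is the Zilber–Pink conjecture for tori restricted to rational points.

## 1 Introduction

A recurrence that may multiply can perform some exponentiation. For instance, if $f_n$ is the Fibonacci sequence, then $u_n=2^{f_n}$ is defined by $u_0=1$, $v_0=2$ and

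$$\begin{cases}u_{n+1}=v_n,\\ v_{n+1}=u_n\cdot v_n.\end{cases}$$

Sequences of rationals defined by such systems, with polynomials on the right, are called *polynomial recursive*, or *poly-recursive*. Allowing rational functions gives the *rational recursive* sequences [7, 8].

There are two evident ways to form a poly-recursive power. One may raise any poly-recursive sequence to a constant exponent, as in $(n!)^3$. One may also raise fixed numbers to linear recursive exponents, as above. The simplest power of neither kind is $n^n$. Gerhold [12] showed that it is not holonomic, and the main theorem of Cadilhac et al. [7] states that it is not poly-recursive. They prove that no nonzero polynomial vanishes on all windows of consecutive terms of $n^n$. The absence of such a *cancelling polynomial* also excludes rational recursion.

In this paper we show that the two evident constructions are the only ones.

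**Our results.** Let $\mathbf a$ be poly-recursive, with $a_n\notin\{0,1,-1\}$ for large $n$, and let $\mathbf b$ be any sequence of natural numbers. We assume no recurrence or growth condition on $\mathbf b$. Our main result (Theorem 17) is that $a_n^{b_n}$ is poly-recursive if and only if there is $m$ such that on each residue class modulo $m$, from some point on,

- $b_n$ is constant, or
- $b_n$ is linear recursive and only finitely many primes occur in the numbers $a_n$.

For example, $n^{b_n}$ is poly-recursive exactly when $\mathbf b$ is ultimately periodic. The main theorem of [7] is the case $b_n=n$. The criterion also holds for rational recursive sequences, and Theorem 16 treats products of several powers.

We also strengthen the result on cancelling polynomials (Theorem 18). Suppose that $|b_n|\to\infty$ and that the shifts of $\mathbf a$ are multiplicatively independent on every arithmetic progression. Then any nontrivial polynomial equation between consecutive terms of $a_n^{b_n}$ holds only on a set of density zero, even if its coefficients are rational recursive sequences.

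These results rest on a Diophantine statement (Theorem 14). At the rational points of a variety of dimension $d$, outside a proper closed subset, finitely many given rational functions acquire at most $d$ new independent multiplicative relations.

**Earlier work.** The closest result on sequences is due to Bell, Chen and Hossain [3], who settled the case of constant bases using the $S$-unit theorem. Our passage from varieties to sequences follows their strategy, with Theorem 14 in place of that theorem. Bell and Sun [5] give closure properties and examples such as $\lambda^{P(n)}$ and $\lambda^{d^n}$.

Theorem 14 is the case of rational points of the Zilber–Pink conjecture for tori. Results of this kind were proved for curves by Bombieri, Masser and Zannier [6], and under non-degeneracy hypotheses by Habegger [13] and Maurin [14]. Amoroso, Masser and Zannier [1] observed that the varieties arising from powers are degenerate, and handled powers whose bases move along a curve. For the base $n$ and equations with constant coefficients, Theorem 18 can be deduced from their work. A general poly-recursive base moves on a variety of arbitrary dimension.

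The abelian Zilber–Pink conjecture was recently announced in [15]. That statement does not cover tori, and we do not use it. We know the preprint only from its abstract, so the methods may overlap.

Our proof uses the method of Thue, Vojta and Faltings, in the spirit of Rémond's generalised Vojta inequality [17], together with a differential argument of Ax [2]. The use of heights in an ultrapower goes back to Robinson and Roquette [18].

**Organisation.** Section 2 collects definitions and standard tools. Section 3 contains the Diophantine argument, and Section 4 applies it to multiplicative relations. We classify powers in Section 5 and treat cancelling polynomials in Section 6. Section 7 gives a consequence for weighted automata, and Section 8 states what remains open.

## 2 Preliminaries

We write $\mathbf u=\langle u_n\rangle_{n\in\mathbb N}$. A *progression* is an infinite arithmetic progression in $\mathbb N$. A sequence has a property *on* a progression if the corresponding subsequence has it. A set $E\subseteq\mathbb N$ is *negligible* if it has Banach density zero, that is, $\sup_n|E\cap[n,n+K)|=o(K)$. A prime $p$ *occurs* in a nonzero rational $a$ if $v_p(a)\neq0$.

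**Rational recursive sequences.** A *system* is a sequence of points $x_n\in\mathbb Q^k$ with $x_{n+1}=\Phi(x_n)$, where $\Phi$ is a tuple of rational functions over $\mathbb Q$ whose denominators vanish at no $x_n$. The coordinates of a system are *rational recursive* sequences. They are *poly-recursive* if $\Phi$ is polynomial, and *linear recursive* if $\Phi$ is linear.

All three classes are closed under sums, products, restriction to progressions, and changing finitely many terms. The reciprocal of a nowhere vanishing rational recursive sequence is rational recursive. Finitely many sequences can always be placed in one system.

**Lemma 1.** *For every system there are $n_0\ge0$ and $m\ge1$ such that each progression $I=\{n\ge n_0: n\equiv j \bmod m\}$ has the following properties. The Zariski closure $X$ of $\{x_n:n\in I\}$ is irreducible, $\Phi^m$ induces a dominant rational self-map of $X$, and $\{n\in I:x_n\in Y\}$ is negligible for every proper closed subset $Y\subset X$.*

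*Proof.* By noetherianity, the closures of the tails $\{x_n:n\ge n_0\}$ stabilise at a closed set $\overline X$. The map $\Phi$ is defined on a dense open subset of $\overline X$ and has dense image in $\overline X$. Hence it permutes the irreducible components, mapping each dominantly to another. The cycle of a component containing $x_{n_0}$ covers the whole tail, so it consists of all the components. They therefore have a common dimension $d$. Taking $m$ to be their number gives the first two properties.

By a theorem of Bell, Ghioca and Tucker [4], the set of times at which a system visits a closed set is a finite union of progressions together with a negligible set. Suppose that $x_n\in Y$ along a progression. Then finitely many iterated images of $Y$, each of dimension less than $d$, cover a tail of the system. This contradicts $\dim\overline X=d$. ∎

We call these progressions the *classes* of the system. On a class, each shift $n\mapsto u_{n+j}$ of a coordinate is given by an element of $\mathbb Q(X)$ that is defined at all the points $x_n$.

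**Toric sequences.** The second construction from the introduction produces the following sequences.

**Definition 2.** A sequence $\mathbf s$ is *toric* if $s_n=\varepsilon_n\prod_{p\in S}p^{\ell_p(n)}$, where $S$ is a finite set of primes, each $\ell_p$ is a linear recursive sequence of integers, and the signs $\varepsilon_n=\pm1$ are ultimately periodic.

Toric sequences form a multiplicative group. Like linear recursive sequences, they are closed under interlacing, restriction to progressions, and changing finitely many terms (to nonzero values).

**Lemma 3.** *Toric sequences are poly-recursive. A rational recursive sequence $\mathbf s$ of nonzero numbers is toric if and only if there are integers $c_0,\dots,c_k$, not all zero, with $\prod_j s_{n+j}^{c_j}=1$ for all $n$. In particular, such an $\mathbf s$ is toric whenever $\mathbf s^c$ is toric for some integer $c\ne0$.*

*Proof.* By Fatou's lemma, a linear recursive sequence of integers satisfies a recurrence $\ell(n+k)=\sum_{j<k}c_j\ell(n+j)$ with integer coefficients. The $2k$ sequences $p^{\pm\ell(n+j)}$, $j<k$, then form a system with monomial updates. This proves the first assertion.

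If $\mathbf s$ is toric, take a common integer recurrence for the $\ell_p$ and double its coefficients to remove the signs.

Conversely, the stated relation is a linear recurrence for every sequence $v_p(s_n)$. This sequence is zero unless $p$ occurs in one of $s_0,\dots,s_k$, so $|\mathbf s|$ is toric. The sign $\mathbf s/|\mathbf s|$ is then rational recursive. By irreducibility it is constant on each class of a system defining it. ∎

**Heights.** The height of a reduced fraction is $h(p/q)=\log\max(|p|,|q|)$. For $a\ne0$ we have $h(a)=\frac12\sum_v\bigl|\log|a|_v\bigr|$, where $v$ ranges over the places of $\mathbb Q$. For an integer polynomial $P$, let $|P|$ be the largest absolute value of a coefficient.

We use the arithmetic product theorem of Faltings. In it, $Z_i$ is a block of $e_i$ variables, and multi-indices $\tau=(\tau_1,\dots,\tau_r)$ are split into the same blocks.

**Theorem 4 ([11, 10]).** *Given $e_1,\dots,e_r\ge1$ and $\varepsilon>0$, there is $c$ with the following property. Let $d_1,\dots,d_r$ be positive integers with $d_i/d_{i+1}\ge c$ for $i<r$. Let $P\in\mathbb Z[Z_1,\dots,Z_r]$ be nonzero, of degree at most $d_i$ in $Z_i$. Suppose that all Taylor coefficients of $P$ at a rational point $(z_1,\dots,z_r)$ with $\sum_i|\tau_i|/d_i\le\varepsilon$ vanish. Then for some $i$ there is a nonzero $P'\in\mathbb Z[Z_i]$ of degree at most $c$ such that*

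$$P'(z_i)=0\qquad\text{and}\qquad d_i\log|P'|\le c\,(d_1+\dots+d_r+\log|P|).$$

The conclusion in [10] is a proper subvariety of $\mathbb P^{e_i}$ through $z_i$, of bounded degree, defined over a field of bounded degree, with such a bound on its height. A specialisation of its Chow form, multiplied by its conjugates, gives $P'$. The case $r=1$ follows by adding a dummy block.

## 3 Layered groups

The numbers $n$ and $n^n$ have heights of different orders, and the exponent relating them is unbounded. After each is rescaled by its height, the relation has a nondegenerate limit. In this section we bound the number of such limiting relations.

Fix a nonprincipal ultrafilter on $\mathbb N$. Throughout the section, "almost all $n$", limits, and the symbols $O$, $o$, $\asymp$ refer to this ultrafilter. Let $\mathbb K$ be the field of sequences $g=\langle g(n)\rangle$ of rationals, modulo equality for almost all $n$. We write $h(g)$ for the sequence $h(g(n))$.

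**Definition 5.** A *layered group* is a subgroup $M=M_1\oplus\dots\oplus M_r$ of $\mathbb K^\times$, with $r\ge1$, together with positive real sequences $H_1,\dots,H_r$, such that:

- each $M_i$ is free of finite positive rank;
- $H_1\to\infty$, and $H_i=o(H_{i+1})$ for $i<r$;
- $h(g)\asymp H_i$ for every $g\in M_i\setminus\{1\}$.

Let $C_i=\{c\in\mathbb K:h(c)=o(H_i)\}$. This is a field containing $M_1,\dots,M_{i-1}$. By the rational root theorem it is algebraically closed in $\mathbb K$. Put

$$e_i=\operatorname{trdeg}_{C_i}C_i(M_i)\ge1,\qquad e=e(M)=e_1+\dots+e_r.$$

Write $M_{\mathbb R}=M\otimes\mathbb R$ additively, with a fixed Euclidean norm $|\cdot|$. Choose representatives for a basis of $M$. Then $g\mapsto\log|g(n)|_v$ extends linearly to $M_{\mathbb R}$, and

$$\|w\|_n=\tfrac12\sum_v\bigl|\log|w(n)|_v\bigr|$$

is a seminorm extending $h(g(n))$. For $w=(w_1,\dots,w_r)\in M_{\mathbb R}$ and $t\in\mathbb R^r$, write $tw=(t_1w_1,\dots,t_rw_r)$, and similarly $w/H=(w_1/H_1,\dots,w_r/H_r)$. The triangle inequality gives

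$$\|w/H\|_n=O(|w|)\quad\text{uniformly in }w.\tag{1}$$

The space of *limiting relations* is

$$R=R(M)=\{w\in M_{\mathbb R}:\|w/H\|_n\to0\}.$$

For example, take $M=\langle n\rangle\oplus\langle n^n\rangle$, $H_1=\log n$ and $H_2=n\log n$. Then $e=2$, and $R$ is the line spanned by $(1,-1)$.

**Proposition 6.** *Every layered group satisfies $\dim R(M)<e(M)$.*

For the proof we attach a variety to each layer. The extension $C_i(M_i)/C_i$ is regular. Fix an embedding $C_i\to\mathbb C$, and let $Y_i$ be an irreducible complex variety whose function field is obtained from $C_i(M_i)$ by this base change. Elements of $M_i$ become functions on $Y_i$, and transcendence degrees of subsets of $M_i$ are preserved.

Put $F=\mathbb C(Y_1\times\dots\times Y_r)$. Then $M$ embeds in $F^\times$ and generates $F$ over $\mathbb C$, and $\operatorname{trdeg}_{\mathbb C}F=e$. We extend $d\log g=dg/g$ linearly to $M_{\mathbb R}$.

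A homomorphism $\nu_i\colon M_i\to\mathbb Z^{e_i}$ is a *corner* if some variety birational to $Y_i$ has a smooth point, with local coordinates $t_1,\dots,t_{e_i}$, at which every $g\in M_i$ equals the monomial $t^{\nu_i(g)}$ times a unit. A choice of one corner for each layer gives a block-diagonal linear map $\nu\colon M_{\mathbb R}\to\mathbb R^e$.

The next two lemmas show that a minimal counterexample to Proposition 6 has corners with $\nu(R)=\mathbb R^e$. The third shows that this is impossible.

**Lemma 7.** *Let $M$ have the least rank among layered groups with $\dim R\ge e$. Then the forms $d\log w$, $w\in R$, span $\Omega_{F/\mathbb C}$ over $F$.*

*Proof.* Suppose not. Let $k_0\subset\mathbb R$ be a finitely generated field over which the subspace $R$ is defined. Choose reals $t_1,\dots,t_r$ algebraically independent over $k_0$.

The space $\Omega_{F/\mathbb C}$ is a direct sum indexed by the factors $Y_i$, and scaling the summands by the $t_i$ is an automorphism. Hence the forms $d\log w$, $w\in tR$, do not span it either. They all vanish on some nonzero $\mathbb C$-derivation $\partial$ of $F$. Put

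$$F_0=\ker\partial,\qquad e_0=\operatorname{trdeg}_{\mathbb C}F_0,\qquad\Lambda=M\cap F_0.$$

The field $F_0$ is algebraically closed in $F$, and $M$ generates $F$. So $\Lambda$ has smaller rank than $M$.

We now argue as Ax [2] does. Let $w^1,\dots,w^k\in tR$ be linearly independent modulo $\Lambda_{\mathbb R}$, and let $\omega_j$ be the image of $d\log w^j$ in $\Omega_{F/F_0}$. The map

$$F_0\otimes_{\mathbb Z}(F^\times/F_0^\times)\to\Omega_{F/F_0},\qquad c\otimes g\mapsto c\,dg/g,$$

is injective [19, Proposition 4]. Hence the $\omega_j$ are independent over $F_0$.

The forms $\omega_j$ are closed and vanish on $\partial$, so their Lie derivatives along $\partial$ are zero. If they were dependent over $F$, take a shortest relation $\sum f_j\omega_j=0$ with one coefficient equal to $1$. Its Lie derivative $\sum\partial(f_j)\omega_j=0$ is shorter, so all $f_j$ lie in $F_0$, which is impossible.

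Thus the $\omega_j$ are independent over $F$. They lie in a hyperplane of a space of dimension $e-e_0$, so $k\le e-e_0-1$. Since $\dim R\ge e$, we obtain

$$\dim(R\cap t^{-1}\Lambda_{\mathbb R})\ge e_0+1.\tag{2}$$

In particular $\Lambda$ is nontrivial. Condition (2) is the vanishing of certain minors, which are Laurent polynomials in $t$ over $k_0$. By our choice of $t$, it holds for every $t\in(\mathbb R^\times)^r$.

Let $\Lambda_i$ be the projection of $\Lambda\cap(M_1\oplus\dots\oplus M_i)$ to $M_i$, and put $\Lambda'=\bigoplus_i\Lambda_i$. After trivial layers are dropped, $\Lambda'$ is a layered group of the same rank as $\Lambda$. Take $t^{-1}=(\lambda,\lambda^2,\dots,\lambda^r)$ and let $\lambda\to\infty$. Then $t^{-1}\Lambda_{\mathbb R}$ tends to $\Lambda'_{\mathbb R}$ in the Grassmannian, so (2) gives

$$\dim R(\Lambda')=\dim(R\cap\Lambda'_{\mathbb R})\ge e_0+1.$$

Finally, choose a maximal algebraically independent subset of each $\Lambda_i$, and lift it to $\Lambda\cap(M_1\oplus\dots\oplus M_i)$. The lifts from layer $i$ are algebraically independent over $\mathbb C(Y_1\times\dots\times Y_{i-1})$, which contains the lifts from the lower layers. All the lifts lie in $F_0$, so $e(\Lambda')\le e_0$. Thus $\Lambda'$ contradicts the minimality of $M$. ∎

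**Lemma 8.** *If the forms $d\log w$, $w\in R$, span $\Omega_{F/\mathbb C}$, then $\nu(R)=\mathbb R^e$ for some choice of corners.*

*Proof.* Fix $i$ and write $k=e_i$. Take a smooth projective model $\overline Y$ of $Y_i$ and a simple normal crossings divisor $D$ containing the zeros and poles of all elements of $M_i$. Each point where $k$ components of $D$ meet gives a corner $\nu_i$, and hence a linear form $\det\nu_i$ on $\bigwedge^kM_{i,\mathbb R}$. Let $\delta_i$ be the tuple of these linear forms.

We first show that the map $d\log$ from $\bigwedge^kM_{i,\mathbb R}$ to $k$-forms factors through $\delta_i$. We use Deligne's mixed Hodge structure $(W_\bullet,\mathcal F^\bullet)$ on $H^k(\overline Y\setminus D)$, and his theorem that global logarithmic forms inject into cohomology [9, §3.2].

Suppose $\delta_i(\xi)=0$. The logarithmic $k$-form $\omega=d\log\xi$ has $k$-fold residues $\pm\det\nu_i(\xi)=0$. Its class therefore lies in $\mathcal F^k\cap W_{2k-1}$. This class is $(2\pi\sqrt{-1})^k$ times a real class, so it also lies in $\overline{\mathcal F^k}$. In a mixed Hodge structure, $\mathcal F^k\cap\overline{\mathcal F^k}\cap W_{2k-1}=0$. Hence $\omega=0$.

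Now choose $w^1,\dots,w^e\in R$ with $d\log w^1\wedge\dots\wedge d\log w^e\ne0$. Let $\xi$ be the component of $w^1\wedge\dots\wedge w^e$ in $\bigotimes_i\bigwedge^{e_i}M_{i,\mathbb R}$. Every other component has degree greater than $e_i$ in some layer $i$. It therefore contributes neither to this form nor to any determinant $\det(\nu(w^1),\dots,\nu(w^e))$.

So $d\log\xi\ne0$, and hence $(\bigotimes_i\delta_i)(\xi)\ne0$. This says that one of these determinants is nonzero. ∎

**Lemma 9.** *For every layered group and every choice of corners, $\nu(R)\ne\mathbb R^e$.*

*Proof.* Suppose that $\nu(R)=\mathbb R^e$. Put

$$L=H_r^2,\qquad D_i=L/H_i,\qquad V=\prod_iD_i^{e_i}.$$

Then $D_i\to\infty$ and $D_i/D_{i+1}\to\infty$, while $D_i$, $H_i$ and $\log V$ are all $o(L)$. We will show that a certain rational number of height $\asymp L$ is a root of a nonzero integer polynomial with coefficients bounded by $\exp(o(L))$. The constructions are carried out for almost every $n$ separately.

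The first step provides many elements of $M$ whose values have small height.

**Claim 10.** *There is a set $G\subset M$, depending on $n$, on which $\nu$ is injective, such that $|G|\asymp V$, the components of $g\in G$ satisfy $|g_i|=O(D_i)$ uniformly, and*

$$\sum_v\max_{g\in G}\bigl|\log|g(n)|_v\bigr|=o(L).\tag{3}$$

*Proof.* Choose $w^{i,j}\in R$ that $\nu$ maps to the standard basis vectors $\epsilon_{i,j}$ of $\mathbb R^e$, where $j\le e_i$. With $D=(D_1,\dots,D_r)$ we have $\nu(Dw^{i,j})=D_i\epsilon_{i,j}$ and $\|Dw^{i,j}\|_n=o(L)$.

The lattice $\nu(M)$ has finite index in $\mathbb Z^e$, so it has $\asymp V$ points $\gamma$ with all $|\gamma_{i,j}|\le D_i$. For each of them, the vector

$$w=\sum_{i,j}(\gamma_{i,j}/D_i)\,Dw^{i,j}$$

satisfies $\nu(w)=\gamma$. Since $M\cap\ker\nu$ is a full lattice in $\ker\nu$, there is $g\in M$ with $\nu(g)=\gamma$ and $|g-w|=O(1)$. Put one such $g$ into $G$ for each $\gamma$. The left side of (3) is at most $2\sum_{i,j}\|Dw^{i,j}\|_n+O(H_r)=o(L)$. ◁

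Next we introduce coordinates. Let $z_i$ be a transcendence basis of $C_i(M_i)$ over $C_i$, and let $\theta_i$ be a primitive element over $C_i(z_i)$. Let $B_i$ consist of a basis of $M_i$ and its inverses.

Every element of $C_i$ is a quotient of two integer sequences in $C_i$. After rescaling $\theta_i$, we can therefore find polynomials $f_i,p_g,q_i$ whose coefficients are such integer sequences, where $f_i(Z_i,T_i)$ is monic in $T_i$ and gives the minimal polynomial of $\theta_i$, and

$$g=p_g(z_i,\theta_i)/q_i(z_i)\qquad\text{for }g\in B_i.$$

The polynomial $f_i$ is absolutely irreducible, and over $\mathbb C$ the hypersurface $f_i=0$ is birational to $Y_i$.

Let $\beta$ be the tuple of the coefficients of these polynomials in layer $i$. Absolute irreducibility and the identities $p_gp_{1/g}\equiv q_i^2 \bmod f_i$ persist on a dense open subset of the $\mathbb Q$-Zariski closure of $\beta$. So does the property that $\nu_i$ is a corner: the model, the smooth point, the coordinates and the finitely many units are defined over a finitely generated extension of $\mathbb Q[\beta]$, and can be spread out. For almost all $n$, the tuple $\beta(n)$ lies in this open subset.

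From now on $f_i,p_g,q_i$ denote the specialisations at $n$. They are integer polynomials of bounded degree, with coefficients bounded by $\exp(o(H_i))$. The rational point $(z_i(n),\theta_i(n))$ has height $O(H_i)$ and lies on $f_i=0$. None of $p_g$, $q_i$, $\partial f_i/\partial T_i$ vanishes there. The ring

$$\mathcal A=\mathbb Z[Z,T]/(f_1,\dots,f_r)$$

is a domain, free of fixed rank over $\mathbb Z[Z]$.

Sending $g\in B_i$ to $p_g/q_i$ defines a homomorphism $g\mapsto\hat g$ from $M$ to $\operatorname{Frac}(\mathcal A)^\times$. The value of $\hat g$ at $(z(n),\theta(n))$ is $g(n)$.

The functions $\hat g$, $g\in G$, are linearly independent over $\mathbb Q$. Indeed, at the product of the corner points they are distinct monomials times units, and the lexicographically least monomial in a linear combination cannot cancel.

Fix $y\in B_1$.

**Claim 11.** *There are a constant $m$ and integers $\lambda_{j,g}$, not all zero and bounded by $\exp(o(L))$, such that*

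$$\sum_{j=0}^{m-1}\hat\xi^{\,j}Q_j=0,\qquad\text{where }\ \xi=y^{\lfloor D_1/m\rfloor}\ \text{ and }\ Q_j=\sum_{g\in G}\lambda_{j,g}\,\hat g.\tag{4}$$

*Proof.* Each $\xi^jg$ is a product with at most $k_i=O(D_i)$ factors from $B_i$, where the integer $k_i$ does not depend on $m$. With $q=\prod_iq_i^{k_i}$, all the elements $q\hat\xi^j\hat g$ lie in $\mathcal A$.

Represent elements of $\mathcal A$ by their multiplication matrices over $\mathbb Z[Z]$, in the basis of monomials in $T$. The matrices of $q_i$ and of $p_g$, $g\in B_i$, involve only $Z_i$. Degrees are subadditive, and the sum of the absolute values of all coefficients of a matrix is submultiplicative. Hence the entries of the matrix of $q\hat\xi^j\hat g$ have degree $O(D_i)$ in $Z_i$, and coefficients bounded by $\exp(\sum_ik_i\,o(H_i))=\exp(o(L))$.

Thus (4) is a system of at most $cV$ linear equations in $m|G|$ unknowns, with $c$ independent of $m$. Choose a constant $m$ with $m|G|\ge2cV$. Siegel's lemma gives a nonzero integer solution bounded by $m|G|\exp(o(L))=\exp(o(L))$. ◁

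All the $Q_j$ might vanish at our point, so we must control their Taylor expansions there. The next claim is a form of Eisenstein's theorem.

**Claim 12.** *There are positive integers $\Delta_i$ such that, in the local coordinates $U_i$ given by $Z_i=z_i(n)+\Delta_iU_i$, each function $\hat g/g(n)$ with $g\in B_i$ lies in $\mathbb Z[[U_i]]$ and is holomorphic and bounded by $2$ on a polydisc of radius $\exp(-O(H_i))$.*

*Proof.* We omit $i$ and $n$. Dividing by $\frac{\partial f}{\partial T}(z,\theta)$, rewrite $f(z+U,\theta+W)=0$ as $W=\varphi(U,W)$, where $\varphi$ contains neither the monomial $1$ nor the monomial $W$. The polynomials

$$\varphi,\qquad p_g(z+U,\theta+W)/p_g(z,\theta),\qquad q_i(z+U)/q_i(z)$$

have bounded degree and coefficients of height $O(H)$. Let $b\le\exp(O(H))$ be a common denominator, and replace $(U,W)$ by $(b^2U,bW)$. The equation becomes $W=b^{-1}\varphi(b^2U,bW)$, which has integer coefficients. Iteration gives a solution $W\in\mathbb Z[[U]]$ without constant term.

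Let $\rho=\exp(-cH)$ with $c$ a large constant. For $|U|\le\rho^2$, the iteration is a contraction of the disc $|W|\le\rho$. So the solution is holomorphic there and bounded by $\rho$.

The two normalised polynomials now have integer coefficients and constant term $1$. On this region they are within $1/3$ of $1$. Their quotient has the required properties, with $\Delta=b^2$. ◁

Define the *weight* of a multi-index by $\operatorname{wt}(\tau)=\sum_i|\tau_i|/D_i$, so that $\sum_iH_i|\tau_i|=L\operatorname{wt}(\tau)$. Claim 12 and Cauchy's estimates give, uniformly for $g\in G$,

$$\hat g=g(n)\sum_\tau c_\tau(g)U^\tau,\qquad c_\tau(g)\in\mathbb Z,\qquad |c_\tau(g)|\le\exp\bigl(o(L)+O(L\operatorname{wt}(\tau))\bigr).\tag{5}$$

**Claim 13.** *Some $Q_j$ has a nonzero Taylor coefficient of weight $o(1)$.*

*Proof.* The functions $\hat g$, $g\in G$, are linearly independent, so some $Q_j$ is nonzero. Let $P\in\mathbb Z[Z]$ be the determinant of the matrix of $qQ_j$. It is nonzero because $\mathcal A$ is a domain. By the estimates in Claim 11, $\log|P|=o(L)$, and $P$ has degree at most $d_i=\lceil c'D_i\rceil$ in $Z_i$ for a constant $c'$.

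By the Cayley–Hamilton theorem, $P$ is a multiple of $qQ_j$ in $\mathcal A$. So it suffices to show that $P$ has a nonzero Taylor coefficient of weight $o(1)$ at $z(n)$.

Otherwise Theorem 4 applies, with one $\varepsilon>0$, for almost all $n$. It gives a nonzero integer polynomial $P'$ of bounded degree that vanishes at $z_i(n)$ and satisfies

$$\log|P'|=o(L)/D_i=o(H_i).$$

The index $i$ is the same for almost all $n$. Together these polynomials form a nonzero polynomial over $C_i$ vanishing at $z_i$. But $z_i$ is algebraically independent over $C_i$. ◁

Choose $\tau$ of least weight among the multi-indices that occur in some $Q_j$. Let

$$\kappa_j=\sum_{g\in G}\lambda_{j,g}\,c_\tau(g)\,g(n)$$

be the coefficient of $U^\tau$ in $Q_j$. The $\kappa_j$ are not all zero. By the minimality of the weight, the coefficient of $U^\tau$ in (4) is

$$\sum_{j<m}\kappa_j\,\xi(n)^j=0.$$

By (3), the numbers $g(n)$, $g\in G$, are bounded by $\exp(o(L))$ and have a common denominator of at most that size. Combining this with (5) and Claims 11 and 13, we see that $\xi(n)$ is a root of a nonzero integer polynomial with coefficients bounded by $\exp(o(L))$.

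The rational root theorem gives $h(\xi(n))=o(L)$. However, $h(\xi(n))=\lfloor D_1/m\rfloor\,h(y(n))\asymp L$. This is a contradiction. ∎

*Proof of Proposition 6.* By Lemmas 7 and 8, a counterexample of least rank has corners with $\nu(R)=\mathbb R^e$. This contradicts Lemma 9. ∎

## 4 Multiplicative relations

We first translate Proposition 6 into a statement about rational points.

**Theorem 14.** *Let $X$ be an irreducible variety of dimension $d$ over $\mathbb Q$, and let $\mathcal G\subset\mathbb Q(X)^\times$ be a finitely generated group. There is a proper closed subset $Y\subset X$ such that for every $x\in X(\mathbb Q)\setminus Y$, the group*

$$\mathcal G_x=\{g\in\mathcal G:g(x)=1\}$$

*has rank at most $d$. If $\mathcal G\ne\{1\}$ and $\mathcal G\cap\mathbb Q^\times=\{1\}$, then the bound improves to $d-1$.*

*Proof.* Shrink $X$ so that the elements of $\mathcal G$ are units on it. We may assume that $X(\mathbb Q)$ is dense. Then $X$ is geometrically irreducible, and $\mathbb Q(X)^\times/\mathbb Q^\times$ is torsion-free.

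We begin with the second assertion. Suppose that the points with $\operatorname{rank}\mathcal G_x\ge d$ are dense. There are countably many closed subsets defined over $\mathbb Q$, so we can choose a sequence $x_n$ of such points that eventually leaves every proper one. Evaluation along this sequence embeds $\mathbb Q(X)$ in $\mathbb K$. Let $M$ be the image of $\mathcal G$.

Every $g\in M\setminus\{1\}$ is nonconstant, so $h(g)\to\infty$. Along an ultrafilter any two orders of growth are comparable. Hence the subgroups $\{g\in M:h(g)=O(H)\}$, for varying $H$, form a chain. They are saturated in $M$, so the chain is finite and splits. This makes $M$ a layered group. Since $C_i$ contains the lower layers,

$$e(M)\le\operatorname{trdeg}_{\mathbb Q}\mathbb Q(M)\le d.$$

For almost every $n$, the seminorm $w\mapsto\|w/H\|_n$ vanishes on a subspace of dimension at least $d$. Choose $d$ orthonormal vectors in it and pass to the limit. By (1), the limits lie in $R$. Thus $\dim R\ge d\ge e(M)$, contrary to Proposition 6.

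For the first assertion, write $\mathcal G=\Gamma\times M$ with $\Gamma=\mathcal G\cap\mathbb Q^\times$. Suppose that the set $\Sigma$ of points with $\operatorname{rank}\mathcal G_x\ge d+1$ is dense. The group $\mathcal G_x$ projects injectively to $M$, and the elements of its image take values in $\Gamma$ at $x$.

Take $k>\operatorname{rank}\Gamma$, and view $M^k$ as a group of functions on $X^k$. It is nontrivial and contains no constant other than $1$. At every point of the dense set $\Sigma^k$, the kernel of evaluation has rank at least

$$k(d+1)-\operatorname{rank}\Gamma\ge\dim X^k.$$

This contradicts the second assertion. ∎

Along a system, relations that hold at many nearby times can all be read at a single point. This gives the following rigidity property.

**Theorem 15.** *Let $\mathbf a^1,\dots,\mathbf a^k$ be nowhere vanishing coordinates of a system, and let $I$ be a class of that system. There is a negligible set $E$ with the following property. If integers $c_1,\dots,c_k$ satisfy $\prod_i(a^i_n)^{c_i}=1$ for a single $n\in I\setminus E$, then the sequence $\prod_i(\mathbf a^i)^{c_i}$ is toric on $I$.*

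*Proof.* Take $X$ and $m$ from Lemma 1, and put $d=\dim X$. Let $\sigma$ be the endomorphism $f\mapsto f\circ\Phi^m$ of $\mathbb Q(X)$. Regard each $a^i$ as an element of $\mathbb Q(X)^\times$, and write $a^c=\prod_i(a^i)^{c_i}$.

The $a^i$ generate a $\mathbb Q[\sigma]$-submodule of $\mathbb Q(X)^\times\otimes\mathbb Q$. Its quotient by the torsion submodule is free. Let $\pi$ be the projection to this quotient, which we identify with $\mathbb Q[\sigma]^\rho$. Let $\delta\ge0$ bound the degrees of the entries of all the $\pi(a^i)$.

If $\pi(a^c)=0$, then a nonzero integer polynomial in $\sigma$ sends $a^c$ to $1$. By Lemma 3, the corresponding sequence is toric on $I$. So let $E$ be the set of $n\in I$ for which some $c(n)\in\mathbb Z^k$ satisfies

$$a^{c(n)}(x_n)=1\qquad\text{and}\qquad\pi(a^{c(n)})\ne0.$$

It remains to prove that $E$ is negligible.

Fix $K$, and apply Theorem 14 to the group $\mathcal G$ generated by the $\sigma^ja^i$ with $0\le j<K$. Let $n\in I$ be such that $x_n\notin Y$. Whenever $j<K$ and $n+jm\in E$, the function $\sigma^ja^{c(n+jm)}$ belongs to $\mathcal G_{x_n}$. Its image under $\pi$ is nonzero and has degree between $j$ and $j+\delta$.

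For $j$ in one residue class modulo $\delta+1$, these degrees are distinct, so the functions are multiplicatively independent. Therefore

$$|\{0\le j<K:n+jm\in E\}|\le d(\delta+1).$$

By Lemma 1, this holds for all $n\in I$ outside a negligible set. Averaging over $n$ in long intervals shows that $E$ has upper Banach density at most $d(\delta+1)/K$. As $K$ is arbitrary, $E$ is negligible. ∎

## 5 Powers

We start with products of several powers. Here the exponents need not be determined by the product, so the criterion is stated in terms of the product itself.

**Theorem 16.** *Let $\mathbf a^1,\dots,\mathbf a^k$ be nowhere vanishing rational recursive sequences, and let $\mathbf b^1,\dots,\mathbf b^k$ be arbitrary sequences of integers. The sequence $u_n=\prod_i(a_n^i)^{b_n^i}$ is rational recursive if and only if*

$$u_n=s_n\prod_i(a^i_n)^{c^i_n}$$

*for a toric sequence $\mathbf s$ and ultimately periodic integer sequences $\mathbf c^1,\dots,\mathbf c^k$.*

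*Proof.* Suppose that $\mathbf u$ is rational recursive. Apply Theorem 15 to a system containing $\mathbf u,\mathbf a^1,\dots,\mathbf a^k$. In each class $I$ choose one index $n\notin E$, and give $\mathbf c^i$ the constant value $b^i_n$ on $I$. Give it the value $0$ at the finitely many indices outside the classes. The resulting quotient $\mathbf s$ is toric on every class, hence toric.

Conversely, if $\mathbf c$ is ultimately periodic, then

$$a_n^{c_n}=\sum_{c}[c_n=c]\cdot a_n^c\tag{6}$$

is a finite sum whose indicator sequences are linear recursive. The claim follows from Lemma 3 and the closure properties. ∎

Taking the bases to be $-1$ and finitely many primes, we recover a result of [3]: a nowhere vanishing rational recursive sequence is toric if and only if finitely many primes occur in it.

We can now prove the main result.

**Theorem 17.** *Let $\mathbf a$ be rational recursive with $a_n\notin\{0,1,-1\}$ for large $n$. Let $\mathbf b$ be any sequence of integers, and let $u_n=a_n^{b_n}$ for large $n$. Then $\mathbf u$ is rational recursive if and only if there are $n_0\ge0$ and $m\ge1$ such that on each progression $\{n\ge n_0:n\equiv j\bmod m\}$, either*

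1. *$\mathbf b$ is constant, or*
2. *$\mathbf b$ is linear recursive and only finitely many primes occur in $\mathbf a$.*

*If $\mathbf a$ is poly-recursive and $b_n\ge0$ for large $n$, then the same condition is equivalent to $\mathbf u$ being poly-recursive.*

*Proof.* After changing finitely many terms, we may assume that the hypotheses hold for all $n$.

Suppose that $\mathbf u$ is rational recursive, and let $I$ be a class of a system containing $\mathbf u$ and $\mathbf a$. By Theorem 15, the sequence $\mathbf u\mathbf a^{-c}$ is toric on $I$ for every value $c$ that $\mathbf b$ takes on $I\setminus E$.

Assume first that there is only one such value $c$. Then $u_n=a_n^c$ on a non-negligible subset of $I$, and hence on all of $I$ by Lemma 1. Since $|a_n|\ne1$, we get $b_n=c$ on $I$. This is case 1.

Otherwise there are two values $c\ne c'$. Then $\mathbf a^{c-c'}$ is toric on $I$. By Lemma 3 so is $\mathbf a$, and therefore so is $\mathbf u$. For $n\in I$ we have

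$$b_n=\frac{\sum_pv_p(a_n)\,v_p(u_n)}{\sum_pv_p(a_n)^2},$$

where $p$ ranges over a fixed finite set. The numerator and denominator are linear recursive on $I$, and the denominator never vanishes. The Hadamard quotient theorem [16] states that such a quotient is linear recursive if its values are integers. This gives case 2.

Conversely, suppose that the condition holds. On a progression of the second kind, $\mathbf a$ is toric by the remark after Theorem 16. Then $v_p(u_n)=b_nv_p(a_n)$ is linear recursive there. The sign of $u_n$ is ultimately periodic, because a linear recursive sequence of integers is ultimately periodic modulo $2$. So $\mathbf u$ is toric on this progression.

Put $c_n=b_n$ on progressions of the first kind, and $c_n=0$ elsewhere. Then $u_n=s_na_n^{c_n}$ with $\mathbf s$ toric. By (6) and Lemma 3, $\mathbf u$ is rational recursive. It is poly-recursive if $\mathbf a$ is poly-recursive and all $c_n\ge0$. ∎

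For example, let $a_n$ be $n$ or $n!$. Infinitely many primes occur in $\mathbf a$ on every progression. Hence, for $b_n\in\mathbb N$, the sequence $a_n^{b_n}$ is poly-recursive exactly when $\mathbf b$ is ultimately periodic.

## 6 Cancelling polynomials

A sequence that is not rational recursive may still have a cancelling polynomial. For example, $\lfloor n/2\rfloor^{\lfloor n/2\rfloor}$ is cancelled by $(y_0-y_1)(y_1-y_2)$. To exclude this we need a condition on the shifts of the base.

Call a nowhere vanishing sequence $\mathbf a$ *multiplicatively free* if no product $\prod_{j=0}^ka_{n+j}^{c_j}$, with integers $c_j$ not all zero, equals $1$ along a progression.

The shifts of a nonconstant rational function $f$ are multiplicatively independent, as one sees from a zero or pole of largest real part. It follows that $\mathbf a$ is multiplicatively free whenever $a_{n+1}/a_n=f(n)$ for large $n$: divide a supposed relation at one index of the progression by the relation at the previous index. This covers $n$ (with its zero term changed), $n!$ and the Catalan numbers.

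**Theorem 18.** *Let $\mathbf a$ be rational recursive and multiplicatively free. Let $\mathbf b$ be any sequence of integers with $|b_n|\to\infty$, and put $u_n=a_n^{b_n}$. Let $P_n(y_0,\dots,y_k)$ be a polynomial of bounded degree whose coefficients are rational recursive sequences in $n$. Then*

$$S=\{n:P_n\ne0\ \text{ and }\ P_n(u_n,\dots,u_{n+k})=0\}$$

*is negligible. In particular, $\mathbf u$ has no cancelling polynomial, and it agrees with any rational recursive sequence only on a negligible set.*

*Proof.* Place $\mathbf a$ and the coefficients in one system, and let $d$ be the dimension of the varieties in Lemma 1. Suppose that $S$ has upper Banach density $\eta>0$. For every $K'$, the indices $n$ with $|S\cap[n,n+K')|\ge\eta K'/2$ form a non-negligible set.

Take $K'$ large and put $K=K'+k$. By the pigeonhole principle, there are a class $I$, a non-negligible set $S'\subseteq I$, and a set $J\subseteq[0,K')$ of $d+1$ integers at mutual distance greater than $k$, such that $n+J\subseteq S$ for all $n\in S'$.

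Let $X$ be the variety of $I$, and consider the points

$$\tilde x_n=(x_n,u_n,\dots,u_{n+K-1})\in X\times\mathbb A^K,\qquad n\in S'.$$

Let $\tilde X$ be a minimal closed set containing $\tilde x_n$ for a non-negligible set of $n\in S'$. It is irreducible, and each of its proper closed subsets contains $\tilde x_n$ only for a negligible set of $n\in S'$. By Lemma 1, $\tilde X$ dominates $X$.

For $j<K$, let $\alpha_j,\upsilon_j\in\mathbb Q(\tilde X)^\times$ be the functions giving $a_{n+j}$ and $u_{n+j}$. For each $j\in J$, the polynomial $P_{n+j}$ yields a nontrivial algebraic relation over $\mathbb Q(X)$ among $\upsilon_j,\dots,\upsilon_{j+k}$. These blocks are disjoint, so

$$\dim\tilde X\le d+K-|J|<K.$$

Since $\mathbf a$ is multiplicatively free, the $\alpha_j$ are linearly independent in $\mathbb Q(\tilde X)^\times\otimes\mathbb R$. In additive notation, the vectors $\alpha_j-\upsilon_j/b_{n+j}$ lie in a fixed finite-dimensional subspace and tend to $\alpha_j$. So they are independent for large $n$.

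Thus, for a dense set of rational points $\tilde x_n\in\tilde X$, the $K$ functions $\upsilon_j\alpha_j^{-b_{n+j}}$ are multiplicatively independent and equal $1$ at $\tilde x_n$. They all lie in the group generated by the $\alpha_j$ and $\upsilon_j$. This contradicts Theorem 14.

For the last assertions, take $P_n$ independent of $n$, or take $P_n=y_0-w_n$ with $\mathbf w$ rational recursive. ∎

## 7 Applications in weighted automata

Over a one-letter alphabet, cost-register automata over $\mathbb Q$ compute exactly the poly-recursive sequences. In weighted MSO logic, if a sentence $\varphi$ defines $a_n$, then $\prod_x\varphi$ defines $a_n^n$. Cadilhac et al. [7] separate the two formalisms by taking $\varphi=\sum_y1$. We can say exactly when this use of the product quantifier preserves recognisability for nowhere vanishing sequences.

**Corollary 19.** *Let $\mathbf a$ be a nowhere vanishing sequence computed by a unary cost-register automaton over $\mathbb Q$. Then $a_n^n$ is computed by such an automaton if and only if finitely many primes occur in $\mathbf a$.*

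*Proof.* If finitely many primes occur, then $\mathbf a$ is toric. So is $a_n^n$, and Lemma 3 applies. Conversely, suppose that $a_n^n$ is poly-recursive. Applying Theorem 15 at two indices of each class shows that a nonzero power of $\mathbf a$ is toric on that class. ∎

## 8 Conclusion

We have determined which powers of a poly-recursive or rational recursive sequence stay in the same class, with no assumption on how the exponents are generated. Two stronger statements remain unproved.

The first concerns arbitrary bases. Suppose that the terms of a nowhere vanishing rational recursive sequence are perfect powers, with exponents tending to infinity. Must the sequence be toric? If the bases satisfy no recurrence, each of them adds one relation but may also add one dimension, so Theorem 14 gives no information.

The second concerns the exceptional sets. In Theorem 15 they can be infinite, as the sequences $n+1$ and $2$ show. We do not know whether they are always finite in Theorem 18. In particular, we do not know whether a poly-recursive sequence can agree with $n^n$ infinitely often.
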